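# A short proof that regular tree languages can be maintained in constant parallel time with work $O(n^\varepsilon)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt, Schwentick and Todtenhoefer (MFCS 2023) proved that every regular language of unranked trees can be maintained under relabellings and leaf insertions in constant parallel time, with work $O(n^\varepsilon)$ per change and constant work per subtree query. Their proof keeps a hierarchy of partitions balanced by nested background recomputations. We give a short, self-contained proof with no background computation. It is a single induction: cut a binary expression into small blocks, tabulate each block, split a block when it overflows, and recurse on the expression formed by the blocks. The algorithm needs no concurrent writes.

## 1. Introduction

Fix a regular language $L$ of ordered, unranked, labelled trees. The problem $\mathrm{RegTree}(L)$ of [1] starts from a one-node tree and has the following operations.

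- $\mathrm{Relabel}(u,\sigma)$ changes the label of $u$ to $\sigma$.
- $\mathrm{AddChild}(u,\sigma)$ gives $u$ a new last child labelled $\sigma$ and returns its identifier.
- $\mathrm{Query}(v)$ reports whether the subtree rooted at $v$ is in $L$.

Throughout, $n$ is the current number of nodes. No bound on $n$ is known in advance.

**Theorem 1.** *For every regular tree language $L$ and every $\varepsilon>0$, there is a deterministic CREW PRAM algorithm for $\mathrm{RegTree}(L)$ that handles each change in constant time with work $O(n^\varepsilon)$, and each query with constant work. The bounds are worst-case. They also hold if leaves may be inserted at any position among their siblings.*

Our PRAM has cells of $O(\log n)$ bits and unit-cost addition, subtraction, comparison, shifts and bitwise operations. As in [1], the number of processors may grow with $n$, and *work* is the total number of steps of all processors. CREW means concurrent read, exclusive write. A CREW algorithm also runs on the common CRCW PRAM used in [1].

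### Previous results

Gelade, Marquardt and Schwentick [2] showed that regular tree languages can be maintained under relabellings in constant parallel time. Their method takes work $O(n^2)$. For regular string languages, work $O(n^\varepsilon)$ was achieved in [3].

Theorem 1, for the common CRCW PRAM and the operations listed above, is the main theorem of Schmidt, Schwentick and Todtenhoefer [1, Section 3.2]. To our knowledge, theirs is the only previous proof. (Their paper also has separate results on context-free languages, which we do not treat.)

Sequentially, dynamic expression trees can be maintained in logarithmic time [4, 5]. Membership in a regular tree language can be maintained under relabellings in time $O(\log n/\log\log n)$ [6].

### What is new

Our contribution is the proof. Exclusive writes and arbitrary leaf positions are by-products.

The proof in [1] uses a hierarchy with four types of zones. It stores automaton behaviour for special horizontal and vertical pairs of nodes, and maintains ancestor, lowest-common-ancestor and counting functions across all levels. When a zone approaches its size limit, its parent zone is repartitioned over many later operations. Since the tree keeps changing meanwhile, these recomputations are nested and must be scheduled against each other.

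We avoid this machinery by working with connected pieces of a binary expression that have *at most two inputs*. Three facts do the work.

1. **The problem reduces to itself.** Contracting such pieces gives another binary expression over the same finite set. Splitting a piece is one ordinary update of the contracted expression. So we only reason about one level.
2. **Splits can be done at once.** Each block stores the function of every such piece inside it. When a block is split, its parts inherit their tables.
3. **Growth of $n$ needs no rebuilding.** The block size limit rises and old blocks stay as they are. A short count shows that there are still few blocks.

The proof uses no external results, but its ingredients have precedents. Multilevel partitions into clusters with few boundary edges are due to Frederickson [5, 7]. Versions with large fan-out appear in [8, 9], and [6] recurses on a tree of clusters to handle relabellings. Splitting on overflow comes from B-trees [10]. Tabulating the behaviour of pieces and repairing the table by composition is the method of [2]. Lemmas 3 and 4 are versions of standard tree separator arguments (see, e.g., [11]); a five-part variant appears in [1].

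## 2. Expressions and clusters

Fix a finite set $D$. An *expression* is a rooted tree in which every node has at most two children and carries a *gate*. A gate is a function that maps $D$-values of the node's children to a value in $D$; at a leaf it is a constant. Evaluating bottom-up gives each node a *value*. We say that $x$ is *below* $u$ if $x$ is in the subtree of $u$, allowing $x=u$.

Let $P$ be a nonempty connected set of nodes. Its *top* is its highest node. Its *inputs* are the nodes outside $P$ whose parent is in $P$. No input is below another. The set $P$ consists of the nodes that are below its top and not below any input.

A *cluster* is a nonempty connected set with at most two inputs. Its *name* consists of its top and its inputs, with the inputs ordered by node identifier. Its *function* $[P]$ maps each assignment of values to the inputs to the resulting value of the top.

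Names and functions take $O(1)$ cells. Suppose a cluster $P$ is partitioned into $O(1)$ clusters with known names and functions. Then one processor can *compose* them to obtain $[P]$ in constant time: for each of the at most $|D|^2$ assignments, it evaluates the parts bottom-up.

For a connected set $P$ and $u\in P$, let $P_u$ be the set of nodes of $P$ below $u$. The inputs of $P_u$ are the inputs of $P$ below $u$. So if $P$ is a cluster, then $P_u$ is too.

We consider two operations on expressions.

- $\mathrm{Value}(v)$ returns the value of $v$.
- $\mathrm{Replace}(v,R)$ replaces the node $v$ by a cluster $R$ of one, two or three nodes with given gates. The top of $R$ keeps the identifier $v$, and its other nodes are new. The inputs of $R$ are the former children of $v$.

**Theorem 2.** *Fix $D$ and an integer $k\ge1$. Starting from a one-node expression, a CREW PRAM can support $\mathrm{Replace}$ in constant time with work $O(n^{4/k})$, and $\mathrm{Value}$ with constant work.*

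We prove this in Sections 3 and 4 and deduce Theorem 1 in Section 5.

## 3. Cutting clusters

Let $X$ be a nonempty set of nodes. Two disjoint subtrees cannot both contain more than half of $X$. So the nodes with more than half of $X$ below them form a downward path from the root. Call its lowest node the *centre* of $X$. It is the only node that has more than half of $X$ below it while none of its children does.

**Lemma 3.** *If $P$ is a cluster and $z\in P$, then $P\setminus P_z$ is a disjoint union of at most two clusters.*

*Proof.* If $Q=P\setminus P_z$ is nonempty, it is connected, and its inputs are $z$ and some inputs of $P$. So we are done unless $Q$ has exactly three inputs. In that case let $y$ be their centre.

The top of $Q$ has all three inputs below it, and each input has only one. Hence $y\in Q$. Each of the at most two children of $y$ has at most one input below it, so $y$ has exactly two. Thus $Q_y$ is a cluster. So is $Q\setminus Q_y$, whose inputs are $y$ and the third input of $Q$. ∎

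**Lemma 4.** *Let $b\ge1$ be an integer. A cluster $B$ with more than $4b$ nodes can be partitioned into two or three clusters, two of which have at least $b$ nodes each.*

*Proof.* Let $x$ be the centre of $B$. Then $x\in B$ and $|B_x|\ge 2b+1$. So $x$ has a child $z\in B$ with $|B_z|\ge b$. Since $x$ is the centre, $|B_z|\le|B|/2$, and so $B\setminus B_z$ has more than $2b$ nodes. Lemma 3 partitions it into at most two clusters, one of which has more than $b$ nodes. ∎

## 4. Proof of Theorem 2

We use induction on $k$. Let $b$ always denote the least power of two with $b\ge2$ and $b^k\ge n$. Then $b\le 2n^{1/k}$, and an update either leaves $b$ unchanged or doubles it.

### 4.1 The data structure

We store the expression with parent and child pointers. We partition it into clusters of at most $4b$ nodes, called *blocks*. Initially there is one block. Each block $B$ stores its name and the following two items.

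- **Its list:** an array of the nodes $u\in B$ in a preorder, each with its count $|B_u|$. Each node stores its block and its position in that block's list.
- **Its table:** the function $[P]$ of every cluster $P\subseteq B$, indexed by the name of $P$.

Each input of a block is the top of another block. So contracting each block $B$ to one node with gate $[B]$ gives an expression over $D$, which we call the *quotient*. By bottom-up induction, the value of a block in the quotient is the value of its top in the original expression.

For $k\ge2$, we maintain the quotient with the algorithm for $k-1$. For $k=1$ we have $n\le b$, so the update procedure below never splits the initial block. That block has no inputs, and we omit the quotient.

### 4.2 What the list provides

Each set $B_u$ is the interval of the list that starts at $u$ and has length $|B_u|$. An input of $B$ is below $u\in B$ exactly when its parent is. So one processor can test the relation "below" among the nodes and inputs of $B$ in constant time. This has three consequences.

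**(a) Enumerating clusters.** Let $u\in B$, and let $I$ consist of at most two nodes or inputs of $B$. Then $(u,I)$ names a cluster inside $B$ exactly when:

- the members of $I$ are strictly below $u$, and neither is below the other; and
- every input of $B$ that is below $u$ is below a member of $I$.

There are $O(|B|^3)$ candidates, and each is tested in constant time. Membership of a node of $B$ in a named cluster is also tested in constant time.

**(b) Cutting.** Inside $B$, the names of the parts in Lemmas 3 and 4 can be found in constant time with $|B|$ processors. The only search is for the centre of a set $X$, where $X$ is either three given nodes or $B$ itself. In both cases the number of elements of $X$ below a node is available in constant time. Each processor tests one node and its children. Exactly one processor finds the centre and writes it down.

**(c) Extracting lists.** The list of a cluster $P\subseteq B$ with top $u$ can be built in constant time with $|B|$ processors. Take the interval $B_u$ and delete the intervals $B_c$ for the at most two inputs $c$ of $P$ that lie in $B$. For each such $c$, subtract $|B_c|$ from the counts of its ancestors in $P$.

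### 4.3 Queries

To compute $\mathrm{Value}(v)$, let $B$ be the block of $v$. The inputs of $B_v$ are the inputs of $B$ below $v$. They are tops of blocks, so at most two $\mathrm{Value}$ calls on the quotient give their values. Apply the table entry $[B_v]$ to these values. By induction, the work is constant.

### 4.4 Updates

To perform $\mathrm{Replace}(v,R)$, first make the replacement in the stored expression and update $n$ and $b$. Add the new nodes to the block of $v$ and call the result $B$. Its top and inputs are unchanged, and $|B|\le 4b+2$. The names, lists and tables of all other blocks remain correct. Now perform four steps.

**Step 1: repair the list.** In the old list, $v$ is followed by the intervals $B_c$ of its former children $c\in B$. Replace this segment by a preorder of $R$ with these intervals inserted at their places. The new list is a concatenation of $O(1)$ old intervals and single nodes, so $O(b)$ processors write it in constant time.

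The counts of the proper ancestors of $v$ in $B$ grow by $|R|-1$. The counts in $R$ are computed bottom-up. All other counts stay the same.

**Step 2: repair the table.** Using (a), treat all clusters $P\subseteq B$ in parallel, with $|B|$ processors each.

If $P$ is disjoint from $R$, it had the same name and function before the update. Copy its old entry.

Otherwise $P\cap R$ is connected, being the intersection of two connected sets in a tree. Let $z$ be its top. Then $P$ is the disjoint union of:

- at most two clusters that make up $P\setminus P_z$, given by Lemma 3 and found by (b);
- the at most three single nodes of $P\cap R$;
- the clusters $P_c$ for the at most two inputs $c$ of $R$ that lie in $P$.

Clusters of the first and third kinds are disjoint from $R$, so their functions are in the old table. The gates of $R$ are given. Compose these at most seven functions to obtain $[P]$.

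**Step 3: split on overflow.** If $|B|>4b$, partition $B$ by Lemma 4, using (b), and make each part a block. Each part is disjoint from another part with at least $b\ge2$ nodes, so it has at most $4b$ nodes.

Build the lists of the parts by (c). Every cluster inside a part is a cluster inside $B$, so the tables of the parts are copied from the table of $B$. Each node of $B$ records its new block and position.

**Step 4: update the quotient** (if $k\ge2$). The old block of $v$ has become one, two or three blocks. Let the one containing its top keep its identifier. These blocks form a connected set in the new quotient, and the inputs of this set are the former children of the old block. Their gates are entries of their tables. Nothing else in the quotient has changed. So *one call of* $\mathrm{Replace}$ brings the quotient up to date.

This restores all the conditions of Section 4.1. Steps 1–3 take constant time and work $O(b^4)=O(n^{4/k})$, dominated by Step 2. No two processors write to the same cell at the same time. This proves the case $k=1$.

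### 4.5 The quotient is small

Let $k\ge2$. Consider the period during which $b$ has a fixed value $\beta$, and call a block *large* if it has at least $\beta$ nodes. During this period $n\le\beta^k$, so there are never more than $\beta^{k-1}$ large blocks.

Adding nodes to a block does not decrease the number of large blocks. Every split increases it, because one large block is replaced by at least two. Hence the period contains at most $\beta^{k-1}$ splits.

Summing over $\beta=2,4,\dots,b$ gives at most $2b^{k-1}$ splits so far. Each split adds at most two blocks, so at all times the quotient has
$$N\le 1+4b^{k-1}$$
nodes. By induction, Step 4 takes constant time and work
$$O\big(N^{4/(k-1)}\big)=O(b^4)=O(n^{4/k}).$$
This proves Theorem 2. ∎

**Memory layout.** Nodes and blocks are numbered in order of creation. A table is a three-dimensional array indexed by list positions, with three extra index values for the two inputs of the block and for "absent". Side length $8b$ suffices, where $b$ is the value at the time of allocation and is stored with the table. This is a power of two, so addresses and processor numbers are handled by shifts and masks. Only entries with valid names are read, so no initialisation is needed.

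An update computes its new lists, positions and tables in scratch space, which keeps the old ones readable. An update that adds no node causes no split and writes its result back in place. The other updates, fewer than $n$ in total, each take $O(b^3)$ fresh cells by advancing a pointer. The constantly many growing arrays of all $k$ levels are interleaved in memory. The total space is $O(n^{1+3/k})$.

## 5. Proof of Theorem 1

As in [1], $L$ is given by a deterministic bottom-up automaton. It has a finite state set $S$, accepting states $F\subseteq S$, a horizontal DFA over the alphabet $S$, and a map $\delta:H\times\Sigma\to S$. Here $\Sigma$ is the set of labels, and the DFA has state set $H$, initial state $h_0$ and transition function $\eta:H\times S\to H$.

The state of a node $v$ is $\rho(v)=\delta(h,\mathrm{label}(v))$, where $h$ is reached from $h_0$ by reading the states of the children of $v$ from left to right. The subtree of $v$ is in $L$ exactly when $\rho(v)\in F$.

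We use the first-child/next-sibling encoding. The expression has the same nodes as the tree. The children of $v$ in the expression are its first child $f$ and its next sibling $r$ in the tree, where these exist.

Let $\tau_v:H\to H$ be the effect on the DFA of reading $\rho(v)$ and then the states of all siblings to the right of $v$. Taking $\tau$ of a missing node to be the identity, we have
$$\rho(v)=\delta\big(\tau_f(h_0),\mathrm{label}(v)\big),\qquad \tau_v(h)=\tau_r\big(\eta(h,\rho(v))\big).$$
These equations define a gate at $v$ over the finite set $D=S\times H^H$, and the value of $v$ is $(\rho(v),\tau_v)$. Each tree operation is now one operation on the expression.

- **Query.** Call $\mathrm{Value}(v)$ and test whether $\rho(v)\in F$.
- **Relabelling.** One gate changes. This is a $\mathrm{Replace}$ with $|R|=1$.
- **Inserting a leaf $w$.** Let $v$ be the previous sibling of $w$, or its parent if it has none. In the expression, $w$ becomes a child of $v$. The next sibling of $w$, if any, was a child of $v$ and becomes the child of $w$. Only the gates of $v$ and $w$ are affected. This is a $\mathrm{Replace}$ with $R=\{v,w\}$.

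For $\mathrm{AddChild}$, the node $v$ is found from a last-child pointer, which is maintained in constant time. Theorem 2 with $k=\lceil4/\varepsilon\rceil$ completes the proof. ∎
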